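\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\rt}{{\sqrt{\;}}}

\begin{document}

\title{A short proof of the lower bounds of growth of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three lower bounds of Wang, Zhang and Zhuang for the GK-dimension of a
Hopf algebra are deduced from one elementary lemma. The weights are no
longer required to commute.
\end{abstract}

\subjclass[2020]{Primary 16P90, 16T05}
\keywords{Hopf algebra, Gelfand-Kirillov dimension, skew primitive,
skew derivation}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

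The growth of a group algebra is governed by Gromov's theorem \cite{Gro},
and that of an enveloping algebra by the Poincar\'e-Birkhoff-Witt (PBW)
theorem. For an arbitrary Hopf algebra, Wang, Zhang and Zhuang \cite{WZZ}
proved three theorems which bound the Gelfand-Kirillov dimension from below
by counting skew primitive elements. Their second and third theorems assume
that a certain group of weights is abelian, and they suggested that this
assumption might be unnecessary.

\begin{question}
\label{que0.1}
Do these bounds have a direct proof, and do they survive when the weights
fail to commute?
\end{question}

We answer both parts affirmatively. As in \cite{WZZ}, the base field $k$ is
algebraically closed of characteristic zero. Fix a Hopf algebra $H$, write
$G(H)$ for its group of group-like elements, and put $C_0=kG(H)$. For
$g\in G(H)$ set
$$P_g=\{y\in H\mid \Delta(y)=y\otimes 1+g\otimes y\}.$$
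The elements of $P_g$ are the {\it skew primitive} elements of {\it weight}
$g$. The space $P_g$ is stable under the map
$T_{g^{-1}}:x\mapsto g^{-1}xg$.

Call a scalar $q\in k$ {\it admissible} if
$[b]_q:=1+q+\cdots+q^{b-1}$ is nonzero for every $b\geq 1$. Equivalently,
$q=1$ or $q$ is not a root of unity. It will matter that $0$ is admissible.
We use the convention $0^0=1$.

\begin{theorem}[First lower bound theorem]
\label{thm0.2}
Suppose that $y_1,\dots,y_w$ are skew primitive, that their weights
$g_1,\dots,g_w$ lie in a Hopf subalgebra $D$ of $H$, and that
\begin{enumerate}
\item[(a)] $y_1,\dots,y_w$ are linearly independent modulo $D$,
\item[(b)] for each $i$ there is an admissible $q_i$ with
$g_i^{-1}y_ig_i-q_iy_i\in D$.
\end{enumerate}
Then $\GKdim H\geq \GKdim D+w$.
\end{theorem}

This contains \cite[Theorem 0.2]{WZZ}, where each $y_i$ must also commute up
to a scalar with $g_j$ for all $j>i$.

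For the second bound, let $W$ be the set of $g\in G(H)$ with
$P_g\not\subset C_0$. Let $W_\rt$ consist of those $g$ for which some
$y\in P_g\setminus C_0$ has a skew primitive power $y^n$ with $n>1$. The case
$y^n=0$ is included, as it is in \cite[Lemma 2.1(b)]{WZZ}.

\begin{theorem}[Second lower bound theorem]
\label{thm0.3}
Every Hopf algebra $H$ satisfies
$$\GKdim H\geq \GKdim C_0+\#(W\setminus W_\rt).$$
\end{theorem}

An element $y\in P_g\setminus C_0$ has {\it commutator $q$ of finite level}
if $(T_{g^{-1}}-q)^n(y)\in C_0$ for some $n$. Let $Y_\rt$ be the span of all
such $y$ for which $q$ is not admissible, and let $W_\times$ be the set of
weights of those for which $q$ is admissible. Put $Z=k1+\sum_g P_g$. The
main bound is the following.

\begin{theorem}[Third lower bound theorem]
\label{thm0.4}
Every Hopf algebra $H$ satisfies
$$\GKdim H\geq \GKdim C_0+\dim Z/(C_0+Y_\rt).$$
\end{theorem}

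In \cite[Theorems 0.3 and 0.4]{WZZ} these inequalities are obtained when
$W\setminus W_\rt$, respectively $W_\times$, generates an abelian group.

The only earlier proof of the third bound that we know is the one in
\cite{WZZ}. It begins with a PBW theorem, related to that of Kharchenko
\cite{Kh}, for simultaneous eigenvectors of the weights. To reach that
situation it decomposes the skew primitives under the characters of the
abelian group $\langle W_\times\rangle$, and it removes Jordan blocks by two
inductions, each passing repeatedly to associated graded Hopf algebras. It
also needs Zhuang's local finiteness theorem \cite[Theorem 1.2]{Zhu}, which
rests on computing the coradical filtration of a free pointed Hopf algebra.

Here Lemma \ref{lem1.1} takes the place of all these steps. The idea is to
remove the letters of an ordered monomial from the left. Removing a letter
conjugates only the letters that precede it, so each $y_i$ is conjugated by
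its own weight and by no other. Moreover, $y_i$ need not be an eigenvector:
it is enough that one linear functional takes the values $1,q,q^2,\dots$ on
its successive conjugates. Jordan blocks therefore need no separate
treatment, and the required local finiteness is the case $q=0$.

The operator that removes a letter is a filtered form of the skew
derivations of a Nichols algebra, which go back to \cite{Ni}. Proving linear
independence with them is a standard technique, see \cite{Gra, AAH}. The
closest precedents for Lemma \ref{lem1.1} are
\cite[Proposition 6.6(i)]{ZWTZ}, on ordered monomials in Nichols algebras of
rack-diagonal type, and \cite[Section 2.2]{An}, on square-free monomials in
generators of distinct weights. Both allow non-abelian groups. Infinite
families with independent ordered products are used to detect infinite
GK-dimension in \cite{Ro, AAH, An}. In Theorem \ref{thm1.2}, the passage
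from coefficients in $k$ to coefficients in $D$ is the usual argument for
Hopf modules \cite[Theorem 1.9.4]{Mo}, and the final count is the one in
\cite[Theorem 1.5(b)]{WZZ}.

None of these results is assumed below. Besides the definitions, for which
see \cite{KL, Mo}, we use only linear algebra and, in Theorem \ref{thm0.3},
the $q$-binomial formula. The supplementary results of \cite{WZZ} on
exponential growth and on relations at roots of unity are not discussed.

\section{First Lower Bound Theorem}

Let $D$ be a Hopf subalgebra of $H$, and let $y_1,\dots,y_w$ be skew
primitive elements with weights $g_1,\dots,g_w\in D$. The hypothesis of this
section is that there are admissible scalars $q_i$ and linear maps
$f_i:H\to k$ such that
\begin{equation}
\label{I1.0.1}\tag{I1.0.1}
f_i(D)=0,\qquad f_i(y_j)=0\ \ (j>i),\qquad
f_i(g_i^{-r}y_ig_i^r)=q_i^r\ \ (r\geq 0).
\end{equation}
A {\it monomial} is an ordered product
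$y^\alpha=y_1^{a_1}\cdots y_w^{a_w}$. Its degree is $|\alpha|=\sum_i a_i$.

Consider products whose factors are either elements of $D$ or skew primitive
elements with weight in $D$. Let $F_n$ be the span of those with at most $n$
factors of the second kind, so that $F_0=D$ and $F_n=0$ for $n<0$. Each
$F_n$ is a $D$-bimodule. Since $\Delta$ is multiplicative,
\begin{equation}
\label{I1.0.2}\tag{I1.0.2}
\Delta(F_n)\subset \sum_{j=0}^n F_{n-j}\otimes F_j.
\end{equation}
If $v_s\in P_{h_s}$ with $h_s\in D$, then expanding
$\prod_s(v_s\otimes 1+h_s\otimes v_s)$ gives, modulo $F_{n-2}\otimes H$,
\begin{equation}
\label{I1.0.3}\tag{I1.0.3}
\Delta(v_1\cdots v_n)\equiv v_1\cdots v_n\otimes 1+
\sum_{s=1}^n v_1\cdots v_{s-1}\,h_s\,v_{s+1}\cdots v_n\otimes v_s.
\end{equation}

\begin{lemma}
\label{lem1.1}
If \eqref{I1.0.1} holds, then for every $n\geq0$ the monomials of degree $n$
are linearly independent over $k$ modulo $F_{n-1}$.
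\end{lemma}

\begin{proof}
We use induction on $w$. For $w=0$ the only monomial is $1$, and $F_{-1}=0$.
Let $w\geq1$, and write $y,g,q,f$ for $y_1,g_1,q_1,f_1$. Put
$z_r=g^{-r}yg^r\in P_g$ and define
$$\partial:H\to H,\qquad \partial(x)=g^{-1}\sum x_{(1)}f(x_{(2)}).$$
Since $f(D)=0$, \eqref{I1.0.2} gives $\partial(F_m)\subset F_{m-1}$ for all
$m$.

Let $u$ be a monomial of degree $l$ in $y_2,\dots,y_w$. The map $f$ vanishes
on $1$ and on every letter of $u$, while $f(z_r)=q^r$. So \eqref{I1.0.3}
shows that $\partial(u)\in F_{l-2}$ and, for $r_1,\dots,r_b\geq0$, that
$$\partial(z_{r_1}\cdots z_{r_b}u)\equiv
\sum_{s=1}^b q^{r_s}\,z_{r_1+1}\cdots z_{r_{s-1}+1}\,
z_{r_{s+1}}\cdots z_{r_b}\,u \pmod{F_{b+l-2}}.$$
Write $[b]_q!=[1]_q\cdots[b]_q$. Induction on $b$ now yields
\begin{equation}
\label{I1.1.1}\tag{I1.1.1}
\partial^b(z_{r_1}\cdots z_{r_b}u)\equiv
q^{r_1+\cdots+r_b}\,[b]_q!\;u \pmod{F_{l-1}}.
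\end{equation}
Indeed, the case $b=0$ is trivial. For $b\geq1$, the map $\partial^{b-1}$
sends $F_{b+l-2}$ into $F_{l-1}$, and it sends the $s$-th summand above to
$q^{r_1+\cdots+r_b}q^{s-1}[b-1]_q!\,u$ modulo $F_{l-1}$. Summing over $s$
gives \eqref{I1.1.1}.

Taking all $r_s=0$ and using $\partial(u)\in F_{l-2}$, we get
\begin{equation}
\label{I1.1.2}\tag{I1.1.2}
\partial^b(y^bu)\in [b]_q!\,u+F_{l-1},\qquad
\partial^a(y^bu)\in F_{b+l-a-1}\quad (a>b).
\end{equation}

Suppose that a nontrivial combination of monomials of degree $n$ lies in
$F_{n-1}$. Write it as $\sum_{b=0}^a y^bu_b$, where $u_b$ is a combination
of monomials of degree $n-b$ in $y_2,\dots,y_w$, and the combination $u_a$
is nontrivial. Applying $\partial^a$ and using \eqref{I1.1.2}, we find
$[a]_q!\,u_a\in F_{n-a-1}$. Since $q$ is admissible, $[a]_q!\neq0$. This
contradicts the induction hypothesis for $y_2,\dots,y_w$.
\end{proof}

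All three bounds will follow from the next statement.

\begin{theorem}
\label{thm1.2}
If \eqref{I1.0.1} holds, then the monomials are right linearly independent
over $D$, and
$$\GKdim H\geq \GKdim D+w.$$
\end{theorem}

\begin{proof}
Suppose that $\sum_{|\alpha|\leq n} y^\alpha d_\alpha=0$ with
$d_\alpha\in D$. It is enough to show that $d_\alpha=0$ whenever
$|\alpha|=n$. Let $M=H/F_{n-1}$, and denote classes in $M$ by a bar. By
\eqref{I1.0.2}, $\Delta$ induces a map $\rho:M\to M\otimes H$. By
\eqref{I1.0.3}, $\Delta(y^\alpha)\in y^\alpha\otimes1+F_{n-1}\otimes H$ when
$|\alpha|=n$. Applying $\rho$ to
$\sum_{|\alpha|=n}\overline{y^\alpha}d_\alpha=0$ therefore gives
$$\sum_{|\alpha|=n}\sum
\overline{y^\alpha}\,d_{\alpha(1)}\otimes d_{\alpha(2)}=0
\quad\text{in } M\otimes D.$$
The map $m\otimes d\mapsto\sum mS(d_{(1)})\otimes d_{(2)}$, where $S$ is the
antipode, turns this into
$\sum_{|\alpha|=n}\overline{y^\alpha}\otimes d_\alpha=0$. By Lemma
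\ref{lem1.1}, these $d_\alpha$ are zero.

Now let $E$ be a finite dimensional subspace of $D$ containing $1$, and put
$V=E+\sum_i ky_i$. Then $V^{2n}$ contains the direct sum
$\bigoplus_{|\alpha|\leq n}y^\alpha E^n$, so
$$\dim V^{2n}\geq \binom{n+w}{w}\dim E^n\geq \frac{n^w}{w!}\dim E^n.$$
Hence $\GKdim H\geq w+\limsup_n\log_n\dim E^n$. Take the supremum over $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
By (a) there are linear maps $f_i:H\to k$ with $f_i(D)=0$ and
$f_i(y_j)=\delta_{ij}$. By (b), $g_i^{-r}y_ig_i^r\in q_i^ry_i+D$ for all
$r\geq0$. Thus \eqref{I1.0.1} holds and Theorem \ref{thm1.2} applies.
\end{proof}

\begin{remark}
The monomials are also left linearly independent over $D$, so all of
\cite[Theorem 1.5(b)]{WZZ} is recovered. This is not needed later. To prove
it, put $h_\alpha=g_1^{a_1}\cdots g_w^{a_w}$ for $|\alpha|=n$, so that
$\Delta(y^\alpha)\in h_\alpha\otimes y^\alpha+H\otimes F_{n-1}$. To a
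relation $\sum_{|\alpha|=n} d_\alpha\overline{y^\alpha}=0$ apply the map
$M\to H\otimes M$ induced by $\Delta$, and then the map
$d\otimes m\mapsto\sum d_{(1)}\otimes S(d_{(2)})m$ on $D\otimes M$. The
result is $\sum d_\alpha h_\alpha\otimes m_\alpha=0$, where
$m_\alpha=h_\alpha^{-1}\overline{y^\alpha}$. Since
$\rho(m_\alpha)=m_\alpha\otimes h_\alpha^{-1}$, a $k$-linear relation among
the $m_\alpha$ splits into relations in which $h_\alpha$ is constant, and
these are trivial by Lemma \ref{lem1.1}. Hence every $d_\alpha$ is zero.
\end{remark}

\section{Second Lower Bound Theorem}

From now on $D=C_0$, and a bar denotes a class in $H/C_0$. Since
$g-1\in P_g$, we have $C_0\subset Z$. Let $Q=Z/C_0$, and let $Q_g$ be the
image of $P_g$ in $Q$. The map $T_{g^{-1}}$ induces an operator on $Q_g$,
which we call $T$ for every $g$.

The next lemma is used in both remaining proofs. Part (b) is due to Zhuang
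\cite[Theorem 1.2 and its proof]{Zhu}, by a different argument.

\begin{lemma}
\label{lem2.1}
With this notation the following hold.
\begin{enumerate}
\item[(a)] $Q=\bigoplus_{g\in G(H)}Q_g$.
\item[(b)] If $\GKdim H<\infty$, then every element of $Q_g$ lies in a
finite dimensional $T$-stable subspace of $Q_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $Q_g$ span $Q$. Suppose that $\sum_g p_g\in C_0$ with $p_g\in P_g$.
Applying $\Delta$ and reducing the second tensor factor modulo $C_0$ gives
$\sum_g g\otimes\overline{p_g}=0$. Distinct group-like elements are linearly
independent, so every $\overline{p_g}$ is zero.

(b) If the assertion fails for the class of $y\in P_g$, then the elements
$y_i=g^{-i}yg^i$, $i\geq0$, are linearly independent modulo $C_0$. Choose
linear maps $f_i:H\to k$ with $f_i(C_0)=0$ and $f_i(y_j)=\delta_{ij}$ for
all $j\geq0$. Then
$$f_i(g^{-r}y_ig^r)=f_i(y_{i+r})=0^r\qquad(r\geq0).$$
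So $y_1,\dots,y_w$ satisfy \eqref{I1.0.1} with all $q_i=0$. Theorem
\ref{thm1.2} gives $\GKdim H\geq w$ for every $w$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
We may assume that $\GKdim H<\infty$. Let $g\in W\setminus W_\rt$. Then
$Q_g\neq0$, so $T$ has an eigenvector in $Q_g$ by Lemma \ref{lem2.1}(b).
That is, there are $y\in P_g\setminus C_0$ and $q\in k$ with
$c:=g^{-1}yg-qy\in P_g\cap C_0$.

We claim that $q$ is admissible. If not, $q$ is a primitive $n$-th root of
unity with $n>1$. For $h\in G(H)\setminus\{1,g\}$, the coefficient of
$h\otimes h$ in $\Delta(c)=c\otimes1+g\otimes c$ is zero. Hence
$c\in k1+kg$, and $c$ commutes with $g$. It follows that
$z=y+(q-1)^{-1}c\in P_g\setminus C_0$ satisfies $zg=qgz$. The $q$-binomial
formula gives $\Delta(z^n)=z^n\otimes1+g^n\otimes z^n$, so $g\in W_\rt$.
This contradiction proves the claim.

Choose one such $y$ for each $g\in W\setminus W_\rt$. By Lemma
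\ref{lem2.1}(a) they are linearly independent modulo $C_0$, so Theorem
\ref{thm0.2} applies to any finite number of them.
\end{proof}

\section{Third Lower Bound Theorem}

For $g\in G(H)$ and $q\in k$, let $Q_{g,q}$ be the generalized eigenspace of
$T$ on $Q_g$ for the eigenvalue $q$. Its nonzero elements are exactly the
classes of the $y\in P_g\setminus C_0$ with commutator $q$ of finite level.
Thus the sum of the $Q_{g,q}$ with $q$ not admissible is
$(C_0+Y_\rt)/C_0$. Let $Q_\times$ be the sum of the $Q_{g,q}$ with $q$
admissible.

\begin{proof}[Proof of Theorem \ref{thm0.4}]
We may assume that $\GKdim H<\infty$. By Lemma \ref{lem2.1},
$Q=\bigoplus_{g,q}Q_{g,q}$, and therefore
$$Z/(C_0+Y_\rt)\cong Q_\times.$$
By the same lemma, each finite subset of $Q_\times$ lies in a finite
dimensional subspace $U=\bigoplus U_{g,q}$ of $Q_\times$, where each
$U_{g,q}\subset Q_{g,q}$ is $T$-stable. So it suffices to prove that
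$\GKdim H\geq\GKdim C_0+\dim U$ for every such $U$.

Put $T$ in triangular form on each $U_{g,q}$, list the resulting bases one
after another, and lift them to the spaces $P_g$. This gives elements
$y_i\in P_{g_i}$, $1\leq i\leq w=\dim U$, whose classes form a basis of $U$,
and admissible scalars $q_i$, such that
$$T\,\overline{y_i}\in q_i\,\overline{y_i}+\sum_{j>i}k\,\overline{y_j}.$$
Choose linear maps $f_i:H\to k$ with $f_i(C_0)=0$ and
$f_i(y_j)=\delta_{ij}$. The class of $g_i^{-r}y_ig_i^r$ is
$T^r\overline{y_i}$. Hence $f_i(g_i^{-r}y_ig_i^r)$ is the $i$-th diagonal
entry of the triangular matrix of $T^r$, namely $q_i^r$. So \eqref{I1.0.1}
holds, and Theorem \ref{thm1.2} completes the proof.
\end{proof}

We close with a restriction on $W_\times$ that needs no assumption on the
group $G(H)$.

\begin{corollary}
If $\GKdim H<\infty$, then $W_\times$ is a union of conjugacy classes of
$G(H)$ and has at most $\GKdim H-\GKdim C_0$ elements.
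\end{corollary}

\begin{proof}
An element $g$ lies in $W_\times$ exactly when $Q_{g,q}\neq0$ for some
admissible $q$. Hence $\#W_\times\leq\dim Q_\times$, and Theorem
\ref{thm0.4} gives the bound. For $h\in G(H)$, the Hopf algebra automorphism
$x\mapsto h^{-1}xh$ carries $Q_{g,q}$ onto $Q_{h^{-1}gh,q}$, so $W_\times$
is stable under conjugation.
\end{proof}

\end{document}
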